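\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\title{Transverse degeneracies and the nice labelling problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\dn}{{\downarrow}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
  A labelling of an event structure is nice when the events enabled at
  any one state have distinct labels. Rozoy and Thiagarajan asked
  whether finite degree guarantees a nice labelling by a finite
  alphabet. The answer was known to be positive in degree two and
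  negative in degree five. We prove that it is negative in degree
  three. We also prove that it is negative for regular event
  structures, even when all states have the same future. The second
  example comes from a nonpositively curved square complex with one
  vertex, eight edges and twelve squares. Its universal cover is a
  cocompact CAT(0) square complex which embeds isometrically in no
  finite product of trees, and which has no quasimedian
  quasi-isometric embedding in a finite product of hyperbolic
  spaces. Both constructions have a folding step which resembles Gaucher's
  transverse degeneracy map.
\end{abstract}

\maketitle

\tableofcontents

\part{Introduction}

\section{Presentation of the results}

A higher dimensional automaton represents $n$ concurrent actions by an
$n$-cube, and a labelling gives parallel edges the same action
\cite{Gau}. When the automaton is the state space of an event structure
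\cite{NPW}, the classes of parallel edges are the events. A labelling
is then called \textit{nice} if the events enabled at any one state
receive distinct labels. Such a labelling is needed to describe the
structure by Mazurkiewicz traces. The \textit{degree} is the largest
number of events enabled at one state. Rozoy and Thiagarajan \cite{RT}
asked whether every event structure of finite degree has a nice
labelling by a finite alphabet.

Two labels suffice in degree two \cite{ABCR}. Three labels suffice in
degree three when the causal order is a forest \cite{San}. Chepoi
\cite{Che12} gave a counterexample of degree five, based on Burling's
families of boxes \cite{Bur}. This left open the degrees three and
four. It also left open the case relevant to finite systems, that of
\textit{regular} event structures, which have finitely many futures up
to isomorphism. Chalopin and Chepoi \cite{CC} refuted a conjecture of
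Thiagarajan \cite{Thi} by a regular event structure with no
\emph{regular} nice labelling. But their example is built on a product
of two trees, and it does have a finite nice labelling.

The geometric counterpart of the problem asks whether a CAT(0) cube
complex of bounded degree embeds isometrically in a finite product of
trees. Chepoi and Hagen \cite{CH} gave a counterexample of dimension
five, and Davies and Petyt \cite{DP} gave counterexamples of dimension
two with vertex degrees at most five. The counterpart of regularity is
the case of the universal cover of a compact complex. There the
embedding exists when the complex is virtually special \cite{HW}, and
to our knowledge no counterexample was known.

We answer these three remaining questions.
\begin{enumerate}
\item There is a compact nonpositively curved square complex whose
  universal cover embeds isometrically in no finite product of trees
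  (Corollary~\ref{notrees}). The obstruction persists at large scale
  (Theorem~\ref{coarse}).
\item There is a regular event structure with no finite nice labelling
  (Theorem~\ref{regular}).
\item There is an event structure of degree three with no finite nice
  labelling (Theorem~\ref{three}). So the question of Rozoy and
  Thiagarajan has a positive answer exactly in degree at most two.
\end{enumerate}

Our constructions have a point of resemblance with \cite{Gau}. When cubes are reconstructed from
their edges, one meets squares whose two boundary paths coincide.
Gaucher admits them as genuine cubes, by adding to the category of
cubes the \textit{transverse degeneracy}
\[\gamma_1(\epsilon_1,\epsilon_2)=
(\max(\epsilon_1,\epsilon_2),\min(\epsilon_1,\epsilon_2))\]
and the other adjacency-preserving maps. This map sends two concurrent
actions to two consecutive ones. Our two steps can be described in these terms. We first
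unfold a transversally degenerate square, which creates an event $v$
concurrent with a whole chain of events. We then add a move which folds
$v$ back onto the direction of the chain. After this move $v$ has taken
the place of the chain, and the operation can be repeated. None of the
theorems of \cite{Gau} is needed.

The other ingredients are due to several authors. The colouring
argument of Lemma~\ref{game} is Burling's, in the on-line form of
\cite{KPW}. Its relevance to cube complexes was discovered in
\cite{Che12}. The dictionary between automata and square complexes is
that of \cite{GM}, and linear automata like the one of
Section~\ref{linear} are studied in \cite{BDR} \cite{SS}. Attaching
cells to a lattice in a product of trees, in order to make a
pathology regular or cocompact, is an idea of \cite{CC} and
\cite{She}.

Two cautions are in order. First, the printed version of \cite{CH}
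states a positive result in dimension two, which our examples
contradict. Its authors have since restricted that result to complexes
with no $5$-cycle in a vertex link, and our examples have such cycles.
Secondly, this correction and the preprint \cite{DP} are quoted from
memory, and no proof below depends on them. We do not know whether a
complex of \cite{DP} can be pointed so as to give an event structure of
degree three or four.

\section{Outline of the paper and reading guide}

After this introduction, the paper has three parts.
\begin{enumerate}
\item Section~\ref{complexes} and Section~\ref{events} fix the
  vocabulary. Section~\ref{stacks} contains the colouring lemma common
  to both constructions.
\item Section~\ref{unfolding} is the core of the paper. It unfolds a
  transverse degeneracy in an arbitrary transitive transducer.
  Section~\ref{linear} provides such a transducer, and
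  Section~\ref{products} draws the geometric consequences.
\item Section~\ref{secregular} and Section~\ref{secthree} treat event
  structures.
\end{enumerate}
A reader interested only in degree three needs only
Sections~\ref{events}, \ref{stacks} and~\ref{secthree}.

\section{Prerequisites}

We use the basic theory of CAT(0) cube complexes \cite{BH} \cite{Sag}
and its relation with event structures \cite{BC} \cite{Che00}. The
facts needed are stated in Section~\ref{complexes} and
Section~\ref{events}. Distances in a complex are always measured in its
$1$-skeleton. A product of metric spaces carries the sum of the
metrics.

\part{About labellings of square complexes}

\section{Directed square complexes}
\label{complexes}

\subsection*{Squares, links and grids}

A \textit{directed square complex} is a precubical set of dimension at
most $2$. A square with bottom $x$, right side $y$, left side $y'$ and
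top $x'$ is written $xy=y'x'$.

Suppose that there is only one vertex. Its \textit{link} is the graph
with two vertices $x^+$ and $x^-$ for each edge $x$, standing for the
start and the end of $x$. Each square $xy=y'x'$ contributes four edges
to the link, namely its corners
\begin{equation}\label{corners}
\{x^+,y'^+\},\qquad \{x^-,y^+\},\qquad \{x'^+,y'^-\},\qquad
\{x'^-,y^-\}.
\end{equation}
The complex is \textit{nonpositively curved} if the link has no loop,
no double edge and no triangle. By Gromov's criterion, its universal
cover is then CAT(0) \cite{BH}.

A \textit{grid} is a rectangular array of squares in which neighbouring
squares agree on their common side. In a complex with one vertex, a
grid lifts to the universal cover with any prescribed lower left
corner.

\subsection*{Hyperplanes}

Let $Y$ be a CAT(0) square complex. A \textit{hyperplane} is a class of
edges for the equivalence relation generated by being opposite in a
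square. Two hyperplanes \textit{cross} if they occur in a common
square; this defines the \textit{crossing graph}. We use the following
standard facts \cite{Sag} \cite{Che00}.
\begin{itemize}
\item The two hyperplanes of a square are distinct.
\item Deleting the edges of a hyperplane leaves two components in the
  $1$-skeleton, called \textit{half-spaces}. They are convex, and each
  deleted edge joins one to the other.
\item A path is geodesic if and only if it uses no hyperplane twice.
\item A nonempty convex set of vertices spans a CAT(0) square complex,
  whose hyperplanes are the traces of those of $Y$.
\end{itemize}

\begin{nota} The set of hyperplanes separating the vertices $x$ and
  $y$ is denoted by $W(x,y)$. \end{nota}

Thus $W(x,z)$ is the symmetric difference of $W(x,y)$ and $W(y,z)$.
The vertex $y$ lies on a geodesic from $x$ to $z$ if and only if the
last two sets are disjoint.

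Suppose that $Y$ is directed. Two opposite edges of a square start in
the same half-space of their hyperplane. Hence all the edges of a
hyperplane go from one half-space, called \textit{negative}, to the
other, called \textit{positive}. In particular, every directed path is
geodesic.

\section{Event structures and nice labellings}
\label{events}

\begin{defn} \cite{NPW} An {\rm event structure} is a poset $(E,\leq)$
  in which each set $\dn e=\{e'\mid e'\leq e\}$ is finite, together
  with an irreflexive symmetric relation $\#$, called {\rm conflict},
  such that $e\,\#\,e'\leq e''$ implies $e\,\#\,e''$. Two events are
  {\rm concurrent} if they are incomparable and not in conflict.
\end{defn}

A \textit{configuration} is a finite, downward closed, conflict-free
set of events. An event $e\notin x$ is \textit{enabled} at the
configuration $x$ if $x\cup\{e\}$ is a configuration. The
\textit{degree} is the supremum of the number of events enabled at one
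configuration.

\begin{defn} A map $E\to\Sigma$ is a {\rm nice labelling} if, for each
  configuration $x$, it is one-to-one on the events enabled at $x$. It
  is {\rm finite} if $\Sigma$ is finite. \end{defn}

\begin{prop}\label{enabled} Finitely many pairwise concurrent events
  are enabled at a common configuration. In particular, a nice
  labelling gives distinct labels to concurrent events. \end{prop}

\begin{proof} Let $e_1,\dots,e_k$ be these events. The set
  $y=\bigcup_i\dn e_i$ is conflict-free, since a conflict in $y$ would
  be inherited by some $e_i$ and $e_j$. Each $e_i$ is maximal in $y$.
  So each $e_i$ is enabled at $y\setminus\{e_1,\dots,e_k\}$.
\end{proof}

The \textit{residual} at a configuration $x$ is the event structure
formed by the events outside $x$ which are in conflict with no event of
$x$. Its poset of configurations is isomorphic to the poset of
configurations containing $x$. An event structure is determined up to
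isomorphism by its poset of configurations \cite{NPW}. It is
\textit{regular} if it has finite degree and finitely many residuals up
to isomorphism \cite{Thi}.

\begin{thm} {\rm(\cite{BC} \cite{Che00}; see also \cite{CC})}
  \label{dictionary} Let $Y$ be a CAT(0) square complex with a base
  vertex $o$. For hyperplanes $H$ and $H'$, put $H\leq H'$ if $H=H'$ or
  if $H$ separates $o$ from $H'$. Put $H\,\#\,H'$ if they are
  incomparable and do not cross. This is an event structure in which
  concurrency is crossing. The map $y\mapsto W(o,y)$ is a bijection
  from the vertices of $Y$ to the configurations. \end{thm}

\section{Systems of stacks}
\label{stacks}

\begin{defn} A {\rm system of stacks} on a graph $\Gamma$ is a nonempty
  set $\St$ of finite words in the vertices of $\Gamma$ with the
  following property. Whenever a concatenation $SS'$ belongs to $\St$,
  there is a vertex $v$, adjacent to every letter of $S'$, such that
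  $Sv\in\St$. The words $S$ and $S'$ may be empty. \end{defn}

\begin{lem} {\rm(after \cite{Bur} \cite{KPW})} \label{game} A graph
  with a system of stacks has infinite chromatic number. \end{lem}

\begin{proof} Fix a proper colouring. We prove by induction on $k$ that
  for every $S\in\St$, there is a word $U$ carrying at least $k$
  colours such that $SU\in\St$. For $k=0$, take the empty word.

  Assume the statement for $k$. Apply it to $S$ to obtain $U$, and then
  to $SU$ to obtain $U'$. If $UU'$ carries at least $k+1$ colours, we
  are done. Otherwise $U$ and $U'$ carry the same set of $k$ colours.
  Since $SUU'\in\St$, there is a vertex $v$ adjacent to all the letters
  of $U'$ with $SUv\in\St$. The colour of $v$ is not in this set. So
  $Uv$ carries $k+1$ colours. \end{proof}

\part{Mathematical treatment}

\section{Unfolding a transverse degeneracy}
\label{unfolding}

\subsection*{Definition and elementary properties}

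\begin{defn} A {\rm transducer} is a finite nonpositively curved
  directed square complex $Z$ with one vertex, whose edges are divided
  into {\rm letters} and {\rm states}, and whose squares have the form
  $aq'=qa'$ with $a,a'$ letters and $q,q'$ states. It is {\rm
    transitive} if any two words of letters of the same length are the
  bottom and the top of some grid. \end{defn}

In the universal cover of a transducer, a hyperplane made of letters
only crosses hyperplanes made of states. So the crossing graph is
bipartite.

\begin{defn} Let $Z$ be a transducer with two distinct letters $r$ and
  $b$. The {\rm unfolding} $Z^\gamma$ is obtained from $Z$ by adding two
  edges $v,s$ and three squares
  \[bv=vb,\qquad rs=sr,\qquad vs=sb.\] \end{defn}

The name is explained as follows. Let $Z'$ be the transducer obtained
from $Z$ by adding a state $s$ and the squares $rs=sr$ and $bs=sb$.
Send $v$ to $b$ and keep all other edges. Every square of $Z^\gamma$
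then goes to a square of $Z'$, except $bv=vb$. Both boundary paths of
this square go to the path $bb$. So it is mapped by the transverse
degeneracy $\gamma_1$, whose image $(0,0)<(1,0)<(1,1)$ is identified
with $bb$. The last two squares of the definition say that $s$ performs
this folding on the words in $r$ and $v$.

\begin{prop}\label{npc} The complex $Z^\gamma$ is nonpositively
  curved. \end{prop}

\begin{proof} By \eqref{corners}, the three new squares add to the link
  the twelve edges
  \[\{b^\pm,v^\pm\},\qquad \{r^\pm,s^\pm\},\qquad \{v^\pm,s^+\},\qquad
  \{b^\pm,s^-\},\]
  where the signs vary independently. They are distinct and none is a
  loop. Each has an endpoint which is not in the link of $Z$. So there
  is no double edge.

  If $v^+$ and $v^-$ are removed, the link becomes bipartite, with the
  letters on one side, and the states and $s$ on the other. Hence a
  triangle would contain $v^+$ or $v^-$. The neighbours of each of
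  these are $b^+$, $b^-$ and $s^+$. Since $r\neq b$, no two of these
  three vertices are adjacent. \end{proof}

\begin{nota} From now on $X=Z^\gamma$ and $G=\pi_1(X)$. The universal
  cover $\tX$ has vertex set $G$, and an edge labelled $x$ from $g$ to
  $gx$ for each edge $x$ of $X$. The submonoid of $G$ generated by the
  edges is denoted by $G^+$. \end{nota}

\begin{prop}\label{cone} The set $G^+$ is convex in $\tX$. Every
  geodesic from $1$ to a vertex of $G^+$ is directed. \end{prop}

\begin{proof} Let $C$ be the intersection of the positive half-spaces
  containing $1$. It is convex. A directed path never leaves a positive
  half-space, so $G^+\subset C$. Conversely, let $g\in C$. Each
  hyperplane of $W(1,g)$ has $1$ on its negative side. So every
  geodesic from $1$ to $g$ is directed, and $g\in G^+$. \end{proof}

\subsection*{The graphs of blocks}

\begin{defn} The {\rm block} of a directed path of $\tX$ is the set of
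  hyperplanes that it uses. For $L\geq 1$, the vertices of the graph
  $\Gamma_L$ are the blocks of the directed paths of length $L$ which
  start in $G^+$. Two blocks are adjacent if they are the blocks of the
  bottom and of the left side of an $L\times L$ grid with lower left
  corner in $G^+$. \end{defn}

Opposite sides of a grid have the same block. Adjacent blocks are
disjoint, since the bottom followed by the right side is a geodesic.
The graph $\Gamma_1$ is the crossing graph of the subcomplex spanned by
$G^+$. It is a subgraph of the crossing graph of $\tX$.

\begin{thm}\label{main} If $Z$ is transitive, then $\Gamma_L$ has
  infinite chromatic number for every $L\geq 1$. \end{thm}

\begin{proof} Consider a directed path of length $\ell L$, with
  $\ell\geq0$, which starts in $G^+$ and is labelled by letters of $Z$.
  Cut it into $\ell$ consecutive pieces of length $L$, and form the
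  word of their blocks. We say that the path \textit{spells} this word.
  Let $\St$ be the set of all words spelled in this way. By
  Lemma~\ref{game}, it suffices to prove that $\St$ is a system of
  stacks on $\Gamma_L$.

  Let $SS'\in\St$, where $S$ has length $p$ and $S'$ has length $p'$.
  Take a path spelling $SS'$, with label $w$.

  \underline{Rewriting}. By transitivity, there is a grid of $Z$ with
  bottom $w$ and top $r^{pL}b^{p'L}$. Lift it along the path. The top
  of the lift starts at a vertex $g\in G^+$, and its edges lie in the
  same hyperplanes as those of the bottom, in the same order. So the
  path labelled $r^{pL}b^{p'L}$ from $g$ also spells $SS'$.

  \underline{Unfolding}. Put $h=gr^{pL}$. Let $B$ be the block of the
  path labelled $v^L$ from $h$. Copies of the square $bv=vb$ form a grid
  with lower left corner $h$, bottom $b^{p'L}$ and left side $v^L$. Its
  bottom spells $S'$. Cutting it into $p'$ grids of size $L\times L$
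  shows that $B$ is adjacent to every letter of $S'$. (If $p'=0$, there
  is nothing to check.)

  \underline{Folding}. Copies of the squares $rs=sr$ and $vs=sb$ form a
  grid with one row, with lower left corner $g$, bottom $r^{pL}v^L$ and
  top $r^{pL}b^L$. The top starts at $gs\in G^+$, is labelled by letters
  of $Z$, and spells $SB$. Hence $SB\in\St$. \end{proof}

\section{A transitive transducer}
\label{linear}

\begin{prop}\label{F3} The letters $a_i$, the states $q_j$ and the nine
  squares
  \[a_i\,q_{i-j}=q_j\,a_{i+j}\qquad (i,j\in\F_3)\]
  form a transitive transducer. \end{prop}

\begin{proof} The corners of the square $(i,j)$ are
  \[\{a_i^+,q_j^+\},\quad \{a_i^-,q_{i-j}^+\},\quad
  \{a_{i+j}^+,q_j^-\},\quad \{a_{i+j}^-,q_{i-j}^-\}.\]
  In each of the four cases, the pair of indices is an invertible
  linear function of $(i,j)$. So the link is the complete bipartite
  graph $K_{6,6}$, and the complex is nonpositively curved.

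  Identify a word $a_{i_0}\dots a_{i_{n-1}}$ with the element
  $I=\sum_k i_kt^k$ of the ring $R=\F_3[t]/(t^n)$. For each $j$, there
  is a unique row of squares with bottom $I$ and left side $q_j$. The
  indices of the successive left sides satisfy $j_0=j$ and
  $j_{k+1}=i_k-j_k$. So $J=\sum_k j_kt^k$ satisfies $J=j+t(I-J)$ in $R$.
  The top of the row is therefore
  \[I+J=(1+\theta)I+\frac{j}{1+t},\qquad\hbox{where }
  \theta=\frac{t}{1+t}.\]
  Stack $n$ rows with left sides $q_{c_1},\dots,q_{c_n}$. The top of
  the resulting grid is
  \[(1+\theta)^nI+\frac{1}{1+t}\sum_{k=1}^n c_k(1+\theta)^{n-k}.\]
  The elements $1,\theta,\dots,\theta^{n-1}$ form a basis of $R$, since
  the lowest term of $\theta^k$ is $t^k$. So the elements
  $(1+\theta)^{n-k}$ form a basis too. Since $1+t$ is invertible, the
  top takes every value in $R$ as the $c_k$ vary. \end{proof}

\begin{nota}\label{example} In the rest of the paper, $X$ is the
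  unfolding of this transducer for $r=a_0$ and $b=a_1$. It has one
  vertex, the eight edges $a_0,a_1,a_2,q_0,q_1,q_2,v,s$, and the twelve
  squares
  \[\boxed{\;a_iq_{i-j}=q_ja_{i+j}\ \ (i,j\in\F_3),\qquad a_1v=va_1,
    \qquad a_0s=sa_0,\qquad vs=sa_1.\;}\] \end{nota}

Its link contains the $5$-cycle $v^+,a_1^+,q_0^+,a_0^+,s^+$.
Proposition~\ref{npc}, Theorem~\ref{main} and Proposition~\ref{F3}
give:

\begin{cor}\label{crossing} The complex $X$ is compact and
  nonpositively curved, and the crossing graph of $\tX$ has infinite
  chromatic number. \end{cor}

\section{Products of trees and of hyperbolic spaces}
\label{products}

A metric space is \textit{$\delta$-hyperbolic} if any four points
satisfy
\[d(x,y')+d(y,x')\leq
\max\bigl(d(x,y)+d(x',y'),\,d(x,x')+d(y,y')\bigr)+\delta.\]
Trees are $0$-hyperbolic.

\begin{defn} A map $\phi$ from the vertices of $\tX$ to a metric space
  is {\rm $C$-monotone} if
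  $d(\phi x,\phi y)+d(\phi y,\phi z)\leq d(\phi x,\phi z)+C$ whenever
  $y$ lies on a geodesic from $x$ to $z$. \end{defn}

\begin{lem}\label{rectangle} Let $\phi$ be a $C$-monotone map to a
  $\delta$-hyperbolic space. Consider two directed paths with the same
  block, from $x$ to $y$ and from $x'$ to $y'$. Put
  \[P=d(\phi x,\phi y)+d(\phi x',\phi y'),\qquad
  Q=d(\phi x,\phi x')+d(\phi y,\phi y').\]
  Then $\min(P,Q)\leq 2C+\delta$. \end{lem}

\begin{proof} Let $B=W(x,y)=W(x',y')$ be the block. Both $x$ and $x'$
  are on the negative side of each hyperplane of $B$. So $W(x,x')$ is
  disjoint from $B$. Taking symmetric differences gives
  $W(y,y')=W(x,x')$. Hence each vertex of the cyclic sequence
  $x,y,y',x'$ lies on a geodesic between its two neighbours. Add the
  four resulting inequalities and divide by two:
  \[P+Q\leq d(\phi x,\phi y')+d(\phi y,\phi x')+2C
  \leq\max(P,Q)+\delta+2C. \qedhere\] \end{proof}

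\begin{thm}\label{coarse} Let $\phi_1,\dots,\phi_N$ be $C$-monotone
  maps from the vertices of $\tX$ to $\delta$-hyperbolic spaces. Put
  $D=2C+\delta$. For every $L\geq1$, there are vertices $x,y$ at
  distance $L$ such that $d(\phi_ix,\phi_iy)\leq 2D$ for all $i$.
\end{thm}

\begin{proof} Suppose that this fails for some $L$. For each vertex $B$
  of $\Gamma_L$, choose a directed path with block $B$, from $x$ to $y$
  say. Colour $B$ by an index $i$ such that $d(\phi_ix,\phi_iy)>2D$.

  Take any directed path with block $B$, from $x'$ to $y'$. In
  Lemma~\ref{rectangle} for $\phi_i$ we have $P>D$, and therefore
  $Q\leq D$. By the triangle inequality,
  \[d(\phi_ix',\phi_iy')\geq d(\phi_ix,\phi_iy)-Q>D.\]

  Suppose that two adjacent blocks have the same colour $i$. Consider
  a grid which makes them adjacent. The endpoints of each of its four
  sides are sent by $\phi_i$ to points at distance more than $D$. This
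  contradicts Lemma~\ref{rectangle}, applied to the bottom and the top.
  So $\Gamma_L$ is properly coloured with $N$ colours, contrary to
  Theorem~\ref{main}. \end{proof}

A map to a product of geodesic hyperbolic spaces is
\textit{quasimedian} if each coordinate sends the median of any three
vertices uniformly close to all three sides of a geodesic triangle
spanned by their images.

\begin{cor}\label{notrees} The vertex set of the cocompact CAT(0)
  square complex $\tX$ has no isometric embedding in a finite product
  of trees. More generally, it has no quasimedian quasi-isometric
  embedding in a finite product of geodesic hyperbolic spaces.
\end{cor}

\begin{proof} Let $y$ lie on a geodesic from $x$ to $z$. For an
  isometric embedding, the triangle inequalities for $x,y,z$ in the
  factors add up to an equality. So each coordinate is $0$-monotone.
  For a quasimedian map, note that $y$ is the median of $x,y,z$. So
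  $\phi_iy$ is uniformly close to a geodesic from $\phi_ix$ to
  $\phi_iz$, and each coordinate is $C$-monotone for some $C$. In both
  cases, Theorem~\ref{coarse} gives vertices arbitrarily far apart whose
  images stay at bounded distance. \end{proof}

These statements concern the complex $\tX$ with its median. We make no
claim about other cubulations of $G$, or about quasi-isometric
embeddings which are not quasimedian.

\part{Computer-scientific application}

\section{The case of regular event structures}
\label{secregular}

\begin{thm}\label{regular} There is an event structure of degree eight
  which is isomorphic to each of its residuals, and hence regular, and
  which has no finite nice labelling. More precisely, every labelling
  by a finite set gives the same label to two concurrent events.
\end{thm}

\begin{proof} Let $X$ be as in Notation~\ref{example}. By
  Proposition~\ref{cone}, the set $G^+$ spans a CAT(0) square complex.
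  Let $\E$ be its event structure for the base vertex $1$, as in
  Theorem~\ref{dictionary}.

  For $g,h\in G^+$, the inclusion $W(1,g)\subset W(1,h)$ holds if and
  only if $g$ lies on a geodesic from $1$ to $h$. These geodesics are
  exactly the directed paths from $1$ to $h$. So the inclusion holds if
  and only if $h\in gG^+$. Thus the configurations form the poset $G^+$
  ordered by left divisibility. The events enabled at $g$ correspond to
  the eight edges leaving $g$. The configurations above $g$ form the
  poset $gG^+$, which is isomorphic to $G^+$ by left multiplication.
  Hence every residual is isomorphic to $\E$.

  The concurrency graph of $\E$ is $\Gamma_1$. Theorem~\ref{main} and
  Proposition~\ref{enabled} complete the proof. \end{proof}

\section{The case of degree three}
\label{secthree}

In Theorem~\ref{main}, the rewriting step only serves to mark the place
where the stack is cut. If regularity is not required, this place can be
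chosen by a sequence of binary choices. The degree then drops to three.

\subsection*{Definition}

We build a rooted tree $T$ by induction on the depth. Each node is
either a \textit{choice node} or a \textit{fold node}. To each fold node
$f$ is attached a new symbol $v_f$. Each node carries a \textit{stack},
which is a word $u_1\dots u_\ell$ in these symbols, and a
\textit{pointer} $p$ with $0\leq p\leq\ell$.
\begin{itemize}
\item The root is a choice node with empty stack and pointer $0$.
\item A choice node has a child which is a fold node with the same
  stack and the same pointer. If $p<\ell$, it has a second child, which
  is a choice node with the same stack and pointer $p+1$.
\item A fold node $f$ has exactly one child. It is a choice node with
  stack $u_1\dots u_pv_f$ and pointer $0$.
\end{itemize}

The \textit{control events} are the nodes other than the root. The
\textit{stack events} are the symbols $v_f$. We say that a control event
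$t$ is \textit{born} at $t$, and that $v_f$ is born at $f$.

\begin{nota} For a node $t$, let $P(t)$ be the set of control events on
  the path from the root to $t$, including $t$ if it is not the root.
  Let $R(t)$ be the set of letters of the stack of $t$, together with
  $v_t$ if $t$ is a fold node. Put $M(t)=P(t)\cup R(t)$. For an event
  $e$, put $T(e)=\{t\mid e\in M(t)\}$. \end{nota}

For a control event $t$, put $\dn t=P(t)$. For a fold node $f$ with
stack $u_1\dots u_\ell$ and pointer $p$, put
\[\dn v_f=P(f)\cup\{u_1,\dots,u_p,v_f\}.\]
Define $e'\leq e$ by $e'\in\dn e$. Define $e\,\#\,e'$ by
$T(e)\cap T(e')=\varnothing$.

At a fold node $f$, the event $v_f$ spans a strip of squares with the
chain $u_{p+1},\dots,u_\ell$. The child of $f$ keeps $v_f$ and discards
this chain. These are the unfolding and folding steps of
Theorem~\ref{main}.

\begin{lem}\label{invariants} \leavevmode
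  \begin{enumerate}
  \item Let $u_1\dots u_\ell$ be the stack of a node $t$. The $u_j$ are
    born at strict ancestors of $t$, of strictly increasing depths. The
    stack events in $\dn u_j$ are exactly $u_1,\dots,u_j$.
  \item The set $T(e)$ contains the birth node of $e$. If $t\in T(e)$,
    then $t$ is this node or a descendant of it, and the whole path
    between them lies in $T(e)$.
  \end{enumerate} \end{lem}

\begin{proof} The first assertion follows by induction on the depth.
  Indeed, the stack of a child is either the stack of its parent, or
  the word $u_1\dots u_pv_f$ when the parent is a fold node $f$. For the
  second one, let $t'$ be a child of $t$. The events of
  $M(t')\setminus M(t)$ are born at $t'$. Moreover, $M(t)$ is empty when
  $t$ is the root. So, moving from a node of $T(e)$ towards the root,
  one stays in $T(e)$ until the birth node of $e$ is reached.
\end{proof}

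\begin{prop} These data define an event structure $\E_3$. \end{prop}

\begin{proof} By Lemma~\ref{invariants}(1), $e'\in\dn e$ implies
  $\dn e'\subset\dn e$. So $\leq$ is transitive. Let $e'\in\dn e$ with
  $e'\neq e$. Then either $e'$ is born strictly before $e$, or $e'=f$
  and $e=v_f$. So $\leq$ is antisymmetric. The sets $\dn e$ are finite.

  The relation $\#$ is symmetric, and it is irreflexive because
  $T(e)\neq\varnothing$. By Lemma~\ref{invariants}(1), each $M(t)$ is
  downward closed. Hence $e'\leq e''$ implies $T(e'')\subset T(e')$, and
  conflicts are inherited. \end{proof}

\subsection*{The degree}

\begin{lem}\label{configurations} Let $x$ be a configuration of $\E_3$.
  There is a unique node $t$ such that the control events of $x$ form
  $P(t)$. Moreover, $x\subset M(t)$. \end{lem}

\begin{proof} For a control event $e$, the set $T(e)$ is the subtree
  rooted at $e$. So two control events which are not in conflict are
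  comparable. As $x$ is finite and downward closed, the first assertion
  follows.

  Let $v_f\in x$. Then $f\in x$, so $f\in P(t)$ and $t\in x$. Since
  $v_f$ is not in conflict with $t$, the set $T(v_f)$ meets the subtree
  rooted at $t$. The path from $f$ to a common node passes through $t$.
  By Lemma~\ref{invariants}(2), $t\in T(v_f)$. \end{proof}

\begin{prop}\label{degree} The degree of $\E_3$ is at most three. No
  three events are pairwise concurrent. \end{prop}

\begin{proof} Let $x$ and $t$ be as in Lemma~\ref{configurations}, and
  let $e$ be enabled at $x$. Apply the lemma to $x\cup\{e\}$. If $e$ is
  a control event, it is a child of $t$. If $e$ is a stack event, it is
  a minimal element of $R(t)\setminus x$.

  Suppose that $t$ is a choice node. It has at most two children, and
  $R(t)$ is a chain. So at most three events are enabled. If there are
  three, two of them are the children of $t$, which are in conflict.

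  Suppose that $t$ is a fold node. It has one child $t'$, and $R(t)$ is
  the union of a chain $u_1<\dots<u_\ell$ and of $v_t$. So at most three
  events are enabled. If there are three, they are $t'$, $v_t$ and some
  $u_j$ incomparable with $v_t$. Then $j>p$, so $t'\notin T(u_j)$. By
  Lemma~\ref{invariants}(2), $T(u_j)$ misses the subtree rooted at $t'$.
  Hence $u_j\,\#\,t'$.

  The second assertion now follows from Proposition~\ref{enabled}.
\end{proof}

\subsection*{The labellings}

\begin{thm}\label{three} The event structure $\E_3$ has degree three
  and no finite nice labelling. For every $k$, there is a finite event
  structure of degree at most three whose nice labellings all use more
  than $k$ labels. \end{thm}

\begin{proof} Let $\Gamma$ be the concurrency graph of $\E_3$. Let
  $\St$ be the set of stacks of the choice nodes with pointer $0$. Take
  such a node, with stack $SS'$, where $S=u_1\dots u_p$ and
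  $S'=u_{p+1}\dots u_\ell$. Pass $p$ times to the second child, and then
  to the first child. We reach a fold node $f$ with stack $SS'$ and
  pointer $p$. Its child shows that $Sv_f\in\St$.

  Let $j>p$. We have $u_j\notin\dn v_f$ by definition, and
  $v_f\notin\dn u_j$ because $u_j$ is born strictly before $f$. Both
  events belong to $M(f)$, so they are not in conflict. Hence $v_f$ is
  concurrent with every letter of $S'$. Thus $\St$ is a system of stacks
  on $\Gamma$. By Lemma~\ref{game} and Proposition~\ref{enabled}, there
  is no finite nice labelling.

  The degree is at most three by Proposition~\ref{degree}. It is equal
  to three: at a choice node $t$ with two children, these children and
  $u_1$ are enabled at $P(t)$.

  Finally, by the de Bruijn--Erd\H{o}s compactness theorem, some finite
  subgraph of $\Gamma$ is not $k$-colourable. The downward closure of its
  vertices is a finite event structure. Its configurations are
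  configurations of $\E_3$, so its degree is at most three.
\end{proof}

Every event structure of degree at most two has a nice labelling with
two labels \cite{ABCR}. Adding $d-3$ isolated events to $\E_3$ gives an
example of any degree $d\geq 3$. Hence:

\begin{cor} All event structures of degree $d$ have a finite nice
  labelling if and only if $d\leq 2$. \end{cor}

We do not know whether Theorem~\ref{regular} and Theorem~\ref{three} can
be combined, that is, whether some regular event structure of degree
three has no finite nice labelling.

\end{document}
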